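\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}
\title{Planar Emulators: the Last Projective Obstruction and the Cubic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{planar emulator} of a graph $G$ is a finite planar graph with a
locally surjective homomorphism onto $G$. Chimani, Derka, Hlin\v{e}n\'y and
Klus\'a\v{c}ek completed the list of planar-emulable forbidden minors of the
projective plane up to one graph, $K_{4,4}-e$, which they expected to have no
planar emulator. We construct one, and so finish the classification. We also
show that a connected cubic graph has a planar emulator if and only if it embeds
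in the projective plane, settling the two cases left open by Derka and
Hlin\v{e}n\'y. Thus Fellows' planar emulator conjecture, false in general, is
true for cubic graphs. No proof relies on a computer.
\end{abstract}

\section{Introduction}

Label the vertices of a finite planar graph $H$ by vertices of a graph $G$, so
that adjacent vertices get adjacent labels. If every vertex labelled $v$ sees
each neighbour of $v$ at least once among the labels of its own neighbours, then
$H$ is a \emph{planar emulator} of $G$. If it sees each exactly once, then $H$ is
a \emph{planar cover}. Every \emph{projective} graph, that is, every graph
embeddable in the projective plane, has a two-fold planar cover~\cite{Neg86}.
Two conjectures from 1988 propose a converse.

\begin{conjecture}[Negami \cite{Neg88}]
Every connected graph with a planar cover is projective.
\end{conjecture}

\begin{conjecture}[Fellows \cite{Fel}, disproved in \cite{RY}]\label{conj:F}
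Every connected graph with a planar emulator is projective.
\end{conjecture}

The first is still open; see \cite{ANP} for recent progress. The second was
refuted by Rieck and Yamashita~\cite{RY}, and two papers then measured how badly
it fails. Chimani, Derka, Hlin\v{e}n\'y and Klus\'a\v{c}ek~\cite{CDHK} examined
the minor-minimal nonprojective graphs and left only $K_{4,4}-e$ undecided.
Derka and Hlin\v{e}n\'y~\cite{DH} examined cubic graphs and left two cases
undecided. We resolve all three.

Section~\ref{sec:known} recalls the earlier results and states our two theorems.
Section~\ref{sec:basic} prepares a normal form for emulators. The emulator of
$K_{4,4}-e$ is built in Section~\ref{sec:construct}, which can be read on its own,
and the cubic case is proved in Section~\ref{sec:cubic}.
Section~\ref{sec:concl} says what remains open.

\section{On Emulators and Projective Obstructions}\label{sec:known}

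Graphs are finite and, unless we say otherwise, simple.

\begin{definition}
A nonempty planar graph $H$ is a \emph{planar emulator} of a connected graph $G$
if there is a homomorphism $\varphi\colon H\to G$ that maps the neighbours of each
$v\in V(H)$ onto the neighbours of $\varphi(v)$. We call $\varphi(v)$ the
\emph{label} of $v$, and we call $G$ \emph{planar-emulable}.
\end{definition}

A graph $G$ has \emph{two disjoint k-graphs} if it has disjoint subgraphs
$J_1,J_2$, each a subdivision of $K_4$ or $K_{2,3}$, with the following property:
for $i=1,2$, the graph $G-V(J_i)$ is connected and adjacent to $J_i$, and
contracting it to a single vertex leaves a nonplanar graph. The next theorem goes
back to Fellows and Huneke; full proofs are in~\cite{CDHK}.

\begin{theorem}[\cite{Fel,Hun,CDHK}]\label{thm:old}
Minors of planar-emulable graphs are planar-emulable. Neither $K_{3,5}$ nor any
graph with two disjoint k-graphs is planar-emulable.
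\end{theorem}

There are $35$ minor-minimal nonprojective graphs~\cite{GHW,Arch}, and $32$ of
them are connected. Nineteen of these have two disjoint k-graphs, and one more is
$K_{3,5}$. Of the other twelve, two were handled in~\cite{RY} and nine more
in~\cite{CDHK}.

\begin{theorem}[\cite{RY,CDHK}]\label{thm:eleven}
The graphs $K_{4,5}-4K_2$, $K_{1,2,2,2}$, $\mathcal B_7$, $\mathcal C_3$,
$\mathcal C_4$, $\mathcal D_2$, $\mathcal E_2$, $K_7-C_4$, $\mathcal D_3$,
$\mathcal E_5$ and $\mathcal F_1$ are planar-emulable.
\end{theorem}

The twelfth is $K_{4,4}-e$. It has no planar cover~\cite{Hli}, and the authors
of~\cite{CDHK} expected that it has no planar emulator either. The opposite is
true.

\begin{theorem}\label{thm:main}
The graph $K_{4,4}-e$ has a planar emulator. Consequently, a connected
minor-minimal nonprojective graph is planar-emulable if and only if it is not
$K_{3,5}$ and does not have two disjoint k-graphs. Exactly twelve of the $32$ are
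planar-emulable.
\end{theorem}

We turn to cubic graphs. By Glover and Huneke~\cite{GH}, a cubic graph is
nonprojective exactly when it contains a subdivision of one of six cubic graphs.
In a connected graph, four of the six force a minor with two disjoint k-graphs.
The other two are the only cubic graphs of girth five on twelve vertices. They are
known as \emph{Triplex} and \emph{Twinplex} (see \cite{RST}), and we describe them
in Section~\ref{sec:cubic}. These are the two cases left open in~\cite{DH}, from
which we need only the following.

\begin{theorem}[Derka and Hlin\v{e}n\'y \cite{DH}]\label{thm:DH}
A connected cubic graph that is planar-emulable and nonprojective has Triplex or
Twinplex as a minor.
\end{theorem}

Derka and Hlin\v{e}n\'y suggested that Conjecture~\ref{conj:F} might hold for all
cubic graphs. We confirm this.

\begin{theorem}\label{thm:cubic}
Neither Triplex nor Twinplex has a planar emulator. Consequently, a connected cubic
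graph is planar-emulable if and only if it is projective.
\end{theorem}

In each of our two theorems, the consequence follows from the first sentence and
the results quoted above. So only the first sentences need proof.

\section{Basic Properties of Emulators of Cubic Graphs}\label{sec:basic}

Throughout this section, $G$ is a connected cubic graph of girth five on twelve
vertices. Merging equally labelled vertices, and reading the labels around a
vertex as a cyclic word, are ideas from Fellows' treatment of degree-three
vertices (see \cite[Section~3]{CDHK}). We combine them with the addition of
chords.

\begin{lemma}\label{lem:normal}
If $G$ is planar-emulable, then it has a connected plane emulator $H$, possibly
with parallel edges, in which the boundary of every face is mapped isomorphically
onto an induced cycle of $G$.
\end{lemma}

\begin{proof}
Start with a simple plane emulator with the fewest vertices. It is connected. No
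face is incident with two distinct vertices of the same label, since we could
identify them across the face and discard parallel edges. Thus the boundary of
each face maps injectively into $G$.

Suppose that two vertices of a face have adjacent labels but are not joined by an
edge of its boundary. Then we join them inside the face. The result is again an
emulator, and face boundaries still map injectively. In particular all faces have
length at least three, so by Euler's formula this step can be repeated only
finitely often. At the end, the boundary $Z$ of any face is isomorphic to an
induced subgraph of $G$.

The graph $Z$ is connected, has minimum degree at least two, and each of its blocks
is an edge or a cycle. Suppose $Z$ is not a cycle. Then it contains at least two
cycles. Its cycles are disjoint because $G$ is cubic, and each has at least five
vertices, so there are exactly two. Hence $Z$ has $n\ge10$ vertices and $n+1$
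edges. But any $n\ge 10$ vertices of $G$ induce at least $18-3(12-n)>n+1$ edges, a
contradiction.
\qed\end{proof}

Let $H$ be as in the lemma. Consecutive edges around a vertex $v$ lead to different
labels. An edge $e$ is \emph{folded at $v$} if the two edges next to it around $v$
lead to the same label, and we then call this end of $e$ a \emph{fold}. In other
words, the two faces at $e$ continue beyond $v$ to the same label if $e$ is folded
at $v$, and to the two different available labels otherwise. A corner of a face at
$v$ is \emph{straight} if $\deg v\ge4$ and neither of its two edges is folded
at~$v$.

\begin{lemma}\label{lem:folds}
A vertex of degree three has no folds. At a vertex of degree $d\ge4$, the number of
folds plus the number of straight corners is at most $2d-6$. If $d=5$, then exactly
three edges are not folded at the vertex, and they lead to three different labels.
\end{lemma}

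\begin{proof}
The labels around the vertex form a cyclic word that uses three letters and has no
two equal letters in a row. For $d=3$ it is $abc$. For $d=4$ it is $abac$, with two
folds and no straight corner. For $d=5$ it is $ababc$, with two folds and two
straight corners; the first, fourth and fifth edges are not folded. For $d\ge6$,
assign to each straight corner its first edge in clockwise order. That edge is not
folded, so the total is at most $d\le 2d-6$.
\qed\end{proof}

As in the work on covers~\cite{Hun,Hli}, we shall use discharging. Each vertex $v$
gets \emph{charge} $12-4\deg v$, and each face of length $\ell$ gets charge
$12-2\ell$. By Euler's formula the total charge is $24$.

\section{Constructing a Planar Emulator of $K_{4,4}-e$}\label{sec:construct}

We draw $K_{4,4}-e$ as a cycle $0\,1\,2\,3$ on $\ZZ_4$ together with a path $ABCD$.
The vertices $A,C$ are adjacent to $0,2$, and the vertices $B,D$ are adjacent to
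$1,3$. The colour classes are $\{0,2,B,D\}$ and $\{1,3,A,C\}$, and the missing edge
is $AD$.

In our emulator, the vertices with labels in $\ZZ_4$ form four disjoint cycles,
called \emph{rings}. The labels run around $\ZZ_4$ along each ring. An edge from a
lettered vertex to a ring is a \emph{leg}. We have to ensure three things.
\begin{enumerate}
\item[(i)] The lettered vertices induce an emulator of the path $ABCD$.
\item[(ii)] The legs of each $A$ and each $C$ reach exactly the labels $0,2$, and
the legs of each $B$ and each $D$ reach exactly the labels $1,3$.
\item[(iii)] Each even ring vertex is adjacent to an $A$ and a $C$, and each odd
one to a $B$ and a $D$.
\end{enumerate}
As for $\mathcal D_3$ in~\cite{CDHK}, we build one half whose boundary vertices
lack some neighbours, and then join two copies of it. The new point is that a
sufficiently long ring can be filled by a tree that supplies the label $A$ to all
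its even vertices.

Take concentric rings $P=(p_i)_{i\in\ZZ_{60}}$ and $Q=(q_j)_{j\in\ZZ_{180}}$, with
$P$ inside $Q$ and both indexed clockwise. Give $p_i$ the label $-i \bmod 4$ and
$q_j$ the label $j\bmod4$.

\subsubsection*{The cap.}
Inside $P$ we draw a tree on $19$ vertices. Its root $D$ has two children $C^r$,
for $r\in\{0,30\}$. Each $C^r$ has two children $B^s$, for $s\in\{r,r+14\}$. Each
$B^s$ has three children $A^s_1,A^s_2,A^s_3$. The legs go to the vertices $p_i$
with the following indices.
\[
\begin{array}{c|l@{\qquad}c|l}
D   & \;29,\ 59          & A^s_1 & \;s,\ s+2\\
C^r & \;r,\ r+14,\ r+28  & A^s_2 & \;s+4,\ s+6,\ s+8\\
B^s & \;s+3,\ s+9        & A^s_3 & \;s+10,\ s+12,\ s+14
\end{array}
\]
The legs of $B^s$ separate its three children. The legs of $C^r$ come before,
between and after its two subtrees, and the legs of $D$ separate its two subtrees.
Hence the drawing has no crossings. Every vertex of the tree has legs of the
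correct parity, two of which have indices differing by $2$ modulo $4$. So (i) and
(ii) hold in the cap. Moreover, every even vertex of $P$ is now adjacent to an~$A$.

\subsubsection*{The collar.}
Between $P$ and $Q$ we draw paths $A_kB_kC_kD_k$, for $k\in\ZZ_{30}$, with the
following legs.
\[
\begin{array}{c|c|c|c|c}
 & D_k & C_k & A_k & B_k\\ \hline
\text{to }P\; & p_{2k-1} & p_{2k} & - & p_{2k+1}\\
\text{to }Q\; & \;q_{6k-1},\,q_{6k+1}\; & \;q_{6k+2}\; & \;q_{6k+2},\,q_{6k+4}\; & \;q_{6k+5}
\end{array}
\]
The $k$-th path lies in the sector between $p_{2k-1}\dots p_{2k+1}$ and
$q_{6k-1}\dots q_{6k+5}$. We draw $D_kC_kB_k$ parallel to the rings and put $A_k$ in
the region bounded by $C_k,B_k,q_{6k+5},\dots,q_{6k+2}$. Again nothing crosses.

Condition (i) is clear, and so is (ii) for $A_k$ and $D_k$. The labels reached from
$C_k$ are $-2k$ and $6k+2$, and those reached from $B_k$ are $-2k-1$ and $6k+5$. In
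both cases they differ by $2$ modulo $4$, so (ii) holds.

Every odd vertex of $P$ gets a $B$ and a $D$ from the collar, and every even one
gets a $C$. Thus (iii) holds on $P$. We have obtained a disc bounded by $Q$ in
which the only missing neighbours are those in the middle row of this table.
\begin{equation}\label{eq:lack}
\begin{array}{c|c|c|c|c|c|c}
j\bmod6 & 0&1&2&3&4&5\\ \hline
q_j\text{ lacks}\; & \;A,C\; & \;B\; & \;-\; & \;B,D\; & \;C\; & \;-\\
r_j\text{ lacks}\; & A,C & - & C & B,D & - & B
\end{array}
\end{equation}

\subsubsection*{The belt.}
Take a second copy of the disc and exchange the labels $0$ and $2$ in it. This
exchange is an automorphism of $K_{4,4}-e$. Let $r_j$ be the copy of $q_{-j}$. Then
$r_j$ has label $j+2$, and its missing neighbours are given by the last row
of~\eqref{eq:lack}.

Place the two discs around the two poles of a sphere, so that $q_j$ faces $r_j$ for
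every $j$. Along the equator draw a cycle of length $180$, labelled by thirty
repetitions of $A,B,C,D,C,B$. The vertices of the $k$-th repetition get legs to
$q_{6k+m}$ and $r_{6k+m}$ for the following values of $m$.
\[
\begin{array}{c|c|c|c|c|c|c}
 & A&B&C&D&C&B\\ \hline
\text{to }q_{6k+m}\; & \;0\; & \;1,3\; & - & \;3\; & \;4,6\; & -\\
\text{to }r_{6k+m}\; & 0 & - & \;0,2\; & 3 & - & \;3,5
\end{array}
\]
Both rows are nondecreasing and stay between $0$ and $6$, so the legs do not cross.
The equator satisfies (i). It satisfies (ii) because the labels of $q_j$ and $r_j$
differ by $2$. Finally, the two rows supply exactly the neighbours listed
in~\eqref{eq:lack}, so (iii) holds on all four rings.

This proves Theorem~\ref{thm:main}. The emulator has
$2(19+60+120+180)+180=938$ vertices and $1872$ edges; it is a quadrangulation of
the sphere.\qed

\section{Cubic Graphs: Excluding the Last Two Cases}\label{sec:cubic}

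Twinplex and Triplex each consist of a cycle, the \emph{rim}, and a few further
vertices, the \emph{hubs}. An edge between the rim and a hub is a \emph{spoke}. An
\emph{arc} of a cycle other than the rim is a maximal subpath contained in the rim.

For each of the two graphs we suppose that an emulator $H$ as in
Lemma~\ref{lem:normal} exists. We then redistribute the charges of
Section~\ref{sec:basic} until none is positive, which contradicts their total being
$24$. Vertices, edges and faces of $H$ are named after their images.

\subsection{Twinplex}

Twinplex has the rim $\ZZ_8$, hubs $s_0,\dots,s_3$ indexed modulo $4$, spokes
$i\,s_i$, and two \emph{bars} $s_0s_2$ and $s_1s_3$. The maps $i\mapsto c\pm i$
extend to automorphisms. A cycle gets from one arc to the next by a \emph{short
passage} $i\,s_i\,(i+4)$ or by a \emph{long passage} $i\,s_i\,s_{i+2}\,(i\pm2)$.

Up to symmetry, the induced cycles other than the rim are the following.
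\[
\begin{array}{ll@{\qquad}ll}
\text{pentagon:}& s_0\,0\,1\,2\,s_2, & \text{hexagon:}& s_0\,0\,1\,s_1\,5\,4,\\
\text{ear:}& s_0\,0\,1\,2\,3\,4, & \text{heptagon:}& s_0\,0\,1\,s_1\,s_3\,3\,4.
\end{array}
\]
Indeed, an induced cycle has at most one passage through even hubs and at most one
through odd hubs. A single passage gives the pentagon or the ear. With two
passages, both arcs have odd length, and an arc of length three or more forces a
chord. So both arcs are single edges. Two long passages then force a chord, which
leaves the hexagon and the heptagon. Note that no face has an arc of length three.

\begin{proposition}
Twinplex has no planar emulator.
\end{proposition}

\begin{proof}
Pentagons have charge $2$, heptagons have $-2$, and the other faces have at most
$0$. Every vertex places a \emph{token} of charge $-2$ on each of its folds and
straight corners. By Lemma~\ref{lem:folds}, no vertex becomes positive.

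Call a side of a spoke short or long according to the passage of the face on that
side. A spoke with two sides of the same kind is folded at its hub. We apply two
rules.
\begin{itemize}
\item A pentagon sends $1$ to each of its two spokes. A heptagon sends $-1$ to each
of the two spokes of its long passage.
\item Each spoke collects the tokens on its own folds. If it has short sides, it
then passes its whole charge, in equal parts, to the faces on those sides.
\end{itemize}
After the first rule no face is positive, and after the second no spoke is. A short
side brings its face at most $-1$, with one exception: it brings $+1$ if the spoke
is folded at neither end and has a pentagon on its other side. We call such a short
side \emph{loaded}.

We group the short sides into pairs. An ear or a heptagon has just two short sides,
and they form a pair. In a hexagon, we pair the two sides at the ends of each arc.
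It remains to find an unused token for every pair of two loaded sides, with no token
taken twice.

\smallskip\noindent\emph{Ears and heptagons.}
By symmetry, the face contains the path $3\,4\,s_0\,0\,1$. If this vertex $s_0$ has
degree at least four, then the corner of the face at $s_0$ is straight, and we take
its token. Otherwise the two adjacent pentagons share the bar at $s_0$, and they are
$s_0\,4\,5\,6\,s_2$ and $s_0\,0\,7\,6\,s_2$. Both continue from $s_2$ to $6$. So the
bar is folded at $s_2$, and we take the token of this fold. The fold determines the
face that takes it: the other end of the bar has degree three, and only one face
there avoids the bar.

\smallskip\noindent\emph{Hexagons.}
By symmetry, the arc is $0\,1$. The two adjacent pentagons are then
$s_0\,0\,7\,6\,s_2$ and $s_1\,1\,2\,3\,s_3$.

Suppose first that the vertex $0$ or the vertex $1$ has degree at least four. Then
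the corner of the hexagon there is straight, or the edge $01$ is folded there. We
take the corresponding token. If the edge $01$ has hexagons on both sides, then it
is folded at both ends, and each hexagon can have its own token.

Suppose now that both vertices have degree three. The face across $01$ contains the
path $7\,0\,1\,2$. It has no arc of length three, so it continues along the rim, say
from $7$ to $6$. The pentagon on the other side of the edge $07$ does the same. Hence
this edge is folded at $7$, and we take the token of that fold. As before, the fold
determines the hexagon and its arc, because the vertex $0$ has degree three. This
token was not used in the previous paragraph, where both faces continue beyond the
fold to a hub.

\smallskip
No charge is now positive, a contradiction.
\qed\end{proof}

\subsection{Triplex}

Triplex has the rim $\ZZ_9$, hubs $t_0,t_1,t_2$ indexed modulo $3$, and spokes
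$i\,t_i$. Again the maps $i\mapsto c\pm i$ extend to automorphisms. Up to symmetry,
the induced cycles other than the rim are
\[
\text{pentagon } t_0\,0\,1\,2\,3,\qquad
\text{hexagon } t_0\,0\,1\,t_1\,4\,3,\qquad
\text{heptagon } t_0\,0\,1\,t_1\,4\,5\,6 .
\]
Indeed, a hub of an induced cycle has only two neighbours on that cycle. With one
hub we get the pentagon. With two hubs $t_0,t_1$, each arc has the form $3j,3j+1$ or
$3j+1,3j+2,3j+3$, and two arcs of the second form are joined by a chord. With three
hubs, the arcs would be three single edges with no edge between them. They would be
equally spaced on the rim and so attach to only two hubs, which is impossible.

In every face of $H$ that maps onto the rim, we insert a new vertex $t_0$ adjacent to
$0,3,6$. Then all faces are pentagons, hexagons and heptagons, with charges $2$, $0$
and $-2$.

\subsubsection*{Flags and sides.}
A corner at a rim vertex is a \emph{flag} if one of its edges is a spoke, and a
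\emph{rim corner} otherwise. Thus every spoke has two flags. At a flag the face
contains a path $(i-\alpha)\;i\;t_i\;(i+3\beta)$ with $\alpha,\beta\in\{1,-1\}$. The
\emph{sign} of the flag is $\alpha\beta$. From the definition of a fold we get:
\begin{equation}\label{eq:sign}
\begin{array}{c}
\text{the two flags of a spoke have opposite signs}\\
\text{if and only if the spoke is folded at exactly one end.}
\end{array}
\end{equation}
Each side of a rim edge has one of five types, according to the face on that side.
\begin{center}
\begin{tabular}{c|l|l|r}
type\; & \;position in the face & \;corners at the two ends & \;weight\\ \hline
$\sM$ & \;middle rim edge of a pentagon\; & \;two rim corners & $0$\\
$\sE$ & \;other rim edge of a pentagon & \;rim corner, negative flag & $1$\\
$\sX$ & \;arc of a hexagon & \;positive flag, negative flag\; & $0$\\
$\sS$ & \;one-edge arc of a heptagon & \;two positive flags & $2$\\
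$\sL$ & \;other rim edge of a heptagon & \;rim corner, positive flag & $-2$
\end{tabular}
\end{center}
A flag inherits the type of the side on which it lies. At each of its hubs, a hexagon
has one positive and one negative flag, and a heptagon has one $\sS$-flag and one
$\sL$-flag.

\begin{proposition}
Triplex has no planar emulator.
\end{proposition}

\begin{proof}
We move the charge in three steps.

\smallskip\noindent\emph{Step 1: from faces to rim edges.}
Each face gives to each of its rim edges the weight shown in the table. This leaves
every face with charge $0$.

\smallskip\noindent\emph{Step 2: from rim edges to their ends.}
Each rim edge divides its charge between its two ends. We call the part given to an
end $h$ its \emph{load} $\lambda(h)$.

At an end that is not a fold, one side has a rim corner and the other has a flag, of
sign $\sigma$ say. The load of such an end is defined as follows.
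\[
\begin{array}{l|ccc}
\text{side with the rim corner}\; & \;\sM\; & \;\sE\; & \;\sL\\ \hline
\text{flag not of type }\sL & \sigma & -\sigma & 0\\
\text{flag of type }\sL & -3 & -1 & -2
\end{array}
\]
At a fold there are either two rim corners or two flags. If an edge has exactly one
fold, then that end gets the rest of the charge of the edge. If an edge has two folds
and both its sides are of type $\sX$ or $\sS$, then each end gets the sum of the signs
of its two flags. Any other edge with two folds divides its charge equally.

Here is the outcome for all pairs of sides. For edges without folds, it shows that
the two loads add up to the charge of the edge.
\begin{itemize}
\item \emph{No fold.} The two loads are $(1,-1)$ for $\sM\sX$; $(1,1)$ for $\sM\sS$
and $\sE\sE$; $(-1,0)$ for $\sE\sL$; and $(-2,-2)$ for $\sL\sL$.
\item \emph{One fold, with two rim corners.} The load of the fold is $2$ for $\sM\sE$
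and $1$ for $\sM\sL$.
\item \emph{One fold, with two flags.} The load of the fold is $4$ for $\sE\sS$, $0$
for $\sL\sS$, and $-2$ for $\sL\sX$. For $\sE\sX$ it is $1-\sigma$, where $\sigma$ is
the sign of the $\sX$-flag at the fold.
\item \emph{Two folds.} Each load is $0$ for $\sM\sM$, $1$ for $\sE\sE$, $-\frac12$
for $\sE\sL$, and $-2$ for $\sL\sL$. For $\sX\sX$, $\sX\sS$ and $\sS\sS$ it is the sum
of the two signs.
\end{itemize}
Call the fold of an $\sE\sS$ edge \emph{heavy}. If $n(h)$ denotes the number of
$\sL$-flags at the end $h$, then
\begin{equation}\label{eq:load}
\lambda(h)+2n(h)\le
\begin{cases}
1&\text{if $h$ is not a fold,}\\
2&\text{if $h$ is a fold that is not heavy,}\\
4&\text{if $h$ is heavy.}
\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 3: along spokes.}
A spoke is \emph{critical} if both its flags have type $\sS$ and its rim vertex has
degree four and two heavy folds. To each spoke we apply all of the following rules
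that fit.
\begin{enumerate}
\item[(a)] If it is folded at its hub, the rim vertex sends $2$ to the hub.
\item[(b)] If it is critical, the rim vertex sends $4$ to the hub.
\item[(c)] If it is folded at some end, or has two $\sL$-flags, the hub sends $2$ to
the rim vertex for each $\sL$-flag of the spoke.
\item[(d)] If it is folded at its rim vertex and has an $\sL$-flag and a negative
$\sX$-flag, the hub sends a further $2$ to the rim vertex.
\end{enumerate}
We show that a vertex of degree $d$ gains at most $4d-12$ in Steps 2 and~3. Observe
that the left-hand side of~\eqref{eq:load} bounds the load of $h$ together with
whatever (c) brings for the flags at $h$.

\smallskip\noindent\emph{Rim vertices of degree three.}
Only (a) and (c) can apply. If the spoke is folded at its hub, the gain is at most
$1+1-2=0$, by~\eqref{eq:load} and (a). If the rim corner lies in a heptagon, each of
the two ends has $\lambda(h)+2n(h)=0$. In the remaining case the rim corner has sides
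$\sM$ and $\sE$, and the two flags have the same sign $\sigma$ by~\eqref{eq:sign}. The
loads are then at most $\sigma$ and $-\sigma$. Rule (c) brings something only if both
flags have type $\sL$, and then the gain is $-3-1+4=0$.

\smallskip\noindent\emph{Rim vertices of degree four with one spoke.}
The spoke is folded at the vertex. The three rim edges contribute a fold $f$ with two
rim corners, and two ends $h,h'$ that are not folds. Unless (d) applies,
\eqref{eq:load} bounds the gain by $2+1+1=4$.

Suppose (d) applies, with the negative $\sX$-flag at $h$ and the $\sL$-flag at $h'$.
Rules (c) and (d) bring $4$, so we need $\lambda(h)+\lambda(f)+\lambda(h')\le0$. We
have $\lambda(h')\le-1$. Consider the side with the rim corner at $h$.
\begin{itemize}
\item If it has type $\sM$, then $\lambda(h)=-1$ and $\lambda(f)\le2$.
\item If it has type $\sL$, then $\lambda(h)=0$. Also $f$ has a side of type $\sL$,
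so $\lambda(f)\le1$.
\item If it has type $\sE$, then $\lambda(h)=1$ and $f$ has a side of type $\sM$. The
other side of $f$ has type $\sM$, $\sE$ or $\sL$. Accordingly, the side with the rim
corner at $h'$ has type $\sE$, $\sM$ or $\sL$, and $(\lambda(f),\lambda(h'))$ is
$(0,-1)$, $(2,-3)$ or $(1,-2)$.
\end{itemize}
In every case the sum is at most $0$.

\smallskip\noindent\emph{Rim vertices of degree four with two spokes.}
Both rim edges are folded at the vertex and neither spoke is, so (d) does not apply.
If no fold is heavy, \eqref{eq:load} bounds the gain by $4$.

If both folds are heavy, the loads total $8$. Either one spoke is critical, or both
spokes have flags of opposite signs and are therefore folded at their hubs. So the
vertex sends away $4$, by (b) or by (a).

Finally let exactly one fold be heavy, and let $f$ be the other. If some spoke is
folded at its hub, the gain is at most $4+2-2=4$. If not, then (c) does not apply,
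since each spoke has an $\sE$-flag or an $\sS$-flag. By~\eqref{eq:sign}, the two flags
at $f$ have opposite signs. The list in Step~2 shows that such a fold, not being heavy,
has load at most $0$. So the gain is at most $4$.

\smallskip\noindent\emph{Rim vertices of degree $d\ge5$.}
Allow $2$ for each of the $d$ edges at the vertex. By~\eqref{eq:load}, the allowance of
a rim edge covers its load and rule (c), except that a heavy fold exceeds it by $2$. A
heavy fold lies between two spokes, and we take $1$ from the allowance of each. A spoke
to which (d) applies is not next to a heavy fold, so its allowance covers (d). Thus the
gain is at most $2d$, which is at most $4d-12$ for $d\ge6$. For $d=5$,
Lemma~\ref{lem:folds} gives two rim edges that are not folded at the vertex. Each saves
$1$, so the gain is at most $8$.

\smallskip\noindent\emph{Hubs.}
A hub $t$ receives $2$ for each of its folds and $4$ for each critical spoke. A critical
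spoke is not folded at its rim vertex, and so by~\eqref{eq:sign} it is not folded at
$t$. It lies between two heptagons, each of which has an $\sL$-flag on its other spoke
at $t$.

Let $\deg t\ge4$. We attribute the $4$ from a critical spoke to the two heptagon corners
at $t$ beside it, $2$ to each. No corner is used twice, since a heptagon has only one
$\sS$-flag at $t$. If the other spoke of such a corner is folded at $t$, then $t$ sends
$2$ away by (c), for the $\sL$-flag of this heptagon. Otherwise the corner is straight.
So the gain of $t$ is at most twice the number of its folds and straight corners. By
Lemma~\ref{lem:folds}, this is at most $4\deg t-12$.

Let $\deg t=3$. Then $t$ has no folds, so we may assume that it has a critical spoke. The
other two spokes carry $\sL$-flags and are not critical. Consider the face between them.
\begin{itemize}
\item If it is a heptagon, one of the two spokes has two $\sL$-flags, and $t$ sends $4$
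by (c).
\item If it is a pentagon, both spokes are folded by~\eqref{eq:sign}, and $t$ sends $2+2$
by (c).
\item If it is a hexagon, one of the two spokes has a negative $\sX$-flag.
By~\eqref{eq:sign} it is folded, necessarily at its rim vertex, and $t$ sends $2+2$ by
(c) and (d).
\end{itemize}
So the gain of $t$ is at most $0$.

\smallskip
No charge is now positive, a contradiction.
\qed\end{proof}

The two propositions prove Theorem~\ref{thm:cubic}.

\section{Conclusion and Open Questions}\label{sec:concl}

Planar-emulability is now decided for every minor-minimal nonprojective graph and for
every cubic graph. We do not obtain a characterization of all planar-emulable graphs,
and our results do not settle Negami's conjecture.

Theorem~\ref{thm:cubic} does show that the obstructions given in~\cite{CDHK} are not
enough for a characterization. Triplex and Twinplex have cycle rank seven, so they have
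no $K_{3,5}$, $K_{4,4}$ or $K_7$ minor. Nor do they have two disjoint k-graphs, since a
k-graph of girth at least five has at least seven vertices. We end with three questions.

\begin{itemize}
\item Which minors of Triplex and Twinplex are minor-minimal without a planar emulator?
Both graphs contract to the planar-emulable graph $\mathcal F_1$, so the boundary is
crossed within three contractions.
\item Are there only finitely many internally $4$-connected graphs that are
planar-emulable and nonprojective? The search reported in~\cite{CDHK} points in this
direction, and Triplex and Twinplex can now be excluded from it.
\item How small can a planar emulator of $K_{4,4}-e$ be? Ours was chosen for ease of
checking and not for size.
\end{itemize}

\end{document}
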